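\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{question}[prop]{\sc Question}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gr}{graph}
\DeclareMathOperator{\ch}{ch}

\title[Valuations on Lipschitz functions]{Continuous valuations on Lipschitz star bodies and Lipschitz functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every continuous valuation on the Lipschitz functions of a compact Riemannian manifold is given, on each bounded set, by an integral $\int K(x,f,\nabla f)\,dx$. No invariance, positivity or uniform continuity is assumed. We show that the restriction to bounded sets cannot be removed in general. For rotation invariant valuations on $S^{n-1}$, or equivalently on Lipschitz star bodies, a single kernel $K(f,|\nabla f|)$ suffices, and we determine exactly which kernels occur. This settles, in every dimension, a question of Colesanti, Pagnini, Tradacete and Villanueva. We also classify the rotation invariant continuous valuations on $W^{1,p}(S^{n-1})$ for $p\neq n-1$.
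\end{abstract}

\subjclass[2020]{52B45, 52A30, 26A16, 46E35}

\keywords{Convex geometry; Star bodies; Valuations; Lipschitz functions}

\maketitle

\section{Introduction}

This paper deals with the integral representation of valuations which depend on first derivatives. A real function $V$ on a lattice of functions is a \emph{valuation} if
$$
V(f\vee g)+V(f\wedge g)=V(f)+V(g).
$$
When $f$ and $g$ are radial functions of star bodies, this is additivity with respect to unions and intersections.

Valuations on star bodies which are continuous in the radial metric are well understood. After the work of Klain \cite{K96,K97} and Villanueva \cite{Vi} on the invariant case, Tradacete and Villanueva \cite{TV1,TV2} proved that all of them are of the form $\int K(\rho(x),x)\,d\mu(x)$, where $\rho$ is the radial function. This theory does not reach the surface area, or other quantities which involve the normal to the boundary. A natural domain for those is the class of \emph{Lipschitz star bodies}, that is, star bodies with a strictly positive Lipschitz radial function. It contains every convex body with the origin in its interior, and the map $\rho\mapsto\log\rho$ identifies it with the lattice $\Lip(S^{n-1})$. We state our results for functions.

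Colesanti, Pagnini, Tradacete and Villanueva \cite{CPTV1,CPTV2} began the study of valuations on $\Lip(S^{n-1})$. They used \emph{$\tau$-convergence}: uniform convergence of the functions, together with bounded almost everywhere convergence of the gradients. The main question of \cite{CPTV2} is whether every rotation invariant $\tau$-continuous valuation has the form $\int K(f,|\nabla f|)$. Such a formula is proved there for $n=2$ and piecewise linear $f$.

Our main result describes all $\tau$-continuous valuations, in every dimension and without invariance. Throughout, $M$ is a compact connected Riemannian manifold without boundary, of dimension $d\geq1$, and $\Lip_R(M)$ is the set of Lipschitz functions with $\|f\|_\infty\le R$ and $\|\nabla f\|_\infty\le R$.

\begin{theorem}\label{t:main}
A map $V:\Lip(M)\to\R$ is a $\tau$-continuous valuation if and only if for every $R>0$ there is a Borel function $K_R(x,s,p)$, defined for $x\in M$, $s\in\R$ and $p\in T_xM$, with the following two properties.
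\begin{enumerate}
\item The operator $f\mapsto K_R(\cdot,f,\nabla f)$ maps $\Lip_R(M)$ into $L^1(M)$, and takes $\tau$-convergence to weak convergence.
\item For every $f\in\Lip_R(M)$,
$$
V(f)=\int_M K_R(x,f(x),\nabla f(x))\,dx.
$$
\end{enumerate}
\end{theorem}

The measure in this formula is always the volume. This is so even for $V(f)=\vartheta(f(x_0))$ with $\vartheta$ continuous and nowhere differentiable. On the other hand, the dependence of the kernel on $R$ is unavoidable.

\begin{theorem}\label{t:example}
On every $M$ there is a $\tau$-continuous valuation $V$ for which no Borel function $K$ satisfies $K(\cdot,f,\nabla f)\in L^1(M)$ and $V(f)=\int_M K(x,f,\nabla f)\,dx$ for all $f\in\Lip(M)$.
\end{theorem}

Under rotation invariance this obstruction disappears, and we obtain an explicit classification. By \emph{rotations} we mean the elements of $SO(n)$ if $n\ge3$, and those of $O(2)$ if $n=2$. Let $\mu$ be the invariant probability measure on $S^{n-1}$. We call $K:\R\times[0,\infty)\to\R$ \emph{admissible} if it is Borel and locally bounded, $K(s,\cdot)$ is continuous for every $s$, and $K$ is jointly continuous at every point $(s,0)$.

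\begin{theorem}\label{t:rotation}
Let $n\ge2$. A map $V:\Lip(S^{n-1})\to\R$ is a rotation invariant $\tau$-continuous valuation if and only if there is an admissible $K$ such that
\begin{equation}\label{e:VK}
V(f)=\int_{S^{n-1}}K(f,|\nabla f|)\,d\mu
\end{equation}
for every $f$. The valuation determines $K(s,0)$ for every $s$, and the function $K(s,\cdot)$ for almost every $s$.
\end{theorem}

Thus the formula proposed in \cite{CPTV2} holds in all dimensions and for all Lipschitz functions. Continuous kernels, however, are not enough: $\chi_A(s)\,r$ is admissible for every Borel set $A\subset\R$. The classification carries over to Sobolev spaces.

\begin{corollary}\label{c:sobolev}
Let $d=n-1\ge 1$ and $1\le p<\infty$, $p\ne d$. The rotation invariant, norm continuous valuations on $W^{1,p}(S^{n-1})$ are exactly the maps \eqref{e:VK} with $K$ admissible and
\begin{align*}
|K(s,r)|&\le C\,(1+|s|^{dp/(d-p)}+r^p) &&\text{if } p<d,\\
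|K(s,r)|&\le C_S\,(1+r^p)\quad\text{for all } S>0 \text{ and } |s|\le S &&\text{if } p>d.
\end{align*}
\end{corollary}

The paper is organized as follows. Section \ref{s:notation} fixes the notation. In Section \ref{s:prelim} we view a valuation as an additive function of the regions between graphs, and estimate its local oscillation.

Section \ref{s:weights} is the core of the paper. Because of integration by parts, a valuation is not localized on $M$ in any canonical way. We select a localization on a fine grid by duality, and improve it by a stopping time argument until it is uniformly integrable, independently of the grid. In Section \ref{s:main} we pass to the limit and prove Theorem \ref{t:main}.

Theorem \ref{t:rotation} and Corollary \ref{c:sobolev} are proved in Section \ref{s:rotation}, and Theorem \ref{t:example} in Section \ref{s:example}. Section \ref{s:previous} discusses earlier work, the origin of the methods, and two open questions.

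\section{Notation and known facts}\label{s:notation}

A function is \emph{$\Lambda$-Lipschitz} if its Lipschitz constant $\Lip(f)$ is at most $\Lambda$. We write $f_j\xrightarrow{\tau}f$ if the Lipschitz constants are bounded, $f_j\to f$ uniformly, and $\nabla f_j\to\nabla f$ in measure. Passing to subsequences shows that this gives the same continuous functionals as almost everywhere convergence. On $\R^d$ both convergences are required only on bounded sets.

Recall that $\nabla f=\nabla g$ almost everywhere on $\{f=g\}$, and that $\nabla f=0$ almost everywhere on $f^{-1}(Z)$ if $Z\subset\R$ is null. In particular, $f\mapsto f\wedge g$ is $\tau$-continuous, and integrals of the form $\int K(x,f,\nabla f)$ are valuations. This proves the ``if'' part of Theorem \ref{t:main}.

We often use the valuation property in the following form:
\begin{equation}\label{e:pairs}
\{f(x),g(x)\}=\{\tilde f(x),\tilde g(x)\}\ \text{ for all }x\quad\Longrightarrow\quad V(f)+V(g)=V(\tilde f)+V(\tilde g).
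\end{equation}

Points of $\R^{d+1}=\R^d\times\R$ are written $z=(x,s)$, and likewise $z_i=(x_i,s_i)$. Open balls are denoted by $\Delta(x,r)$ in $\R^d$ and by $B(z,r)$ in $\R^{d+1}$. A pair $(z,r)$ is \emph{$\Lambda$-close to $f$} if $\dist(z,\gr f)\le\Lambda r$. If $f$ is $\Lambda$-Lipschitz and $\Lambda\ge1$, then
\begin{equation}\label{e:vertical}
|s-f(x)|\le 2\Lambda\dist(z,\gr f).
\end{equation}
For a measurable $A\subset\R^d$ and $t>0$, let $A^t$ be the union of the balls $\Delta$ with $|A\cap\Delta|>t|\Delta|$. By the maximal inequality, $|A^t|\le 3^d|A|/t$.

The subgraphs $E_f=\{(x,s):s<f(x)\}$, $f\in\Lip(\R^d)$, form a lattice of sets. By Groemer's theorem \cite[Theorem 2.2.1]{KR}, a valuation on a lattice of sets defines a linear functional on the span of their characteristic functions. Hence a valuation $V$ on $\Lip(\R^d)$ defines a linear functional $L$ on the algebra spanned by the functions $\chi_{E_f}$, with
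$$
L(\chi_{E_f})=V(f).
$$

Fix orthonormal coordinates $y_1,\dots,y_{d+1}$ in $\R^{d+1}$ in which the vertical direction is that of $(1,\dots,1)$. Each half-space $\{y_i<a\}$ is then the subgraph of an affine function of slope $\sqrt d$. A \emph{cube} is a set $Q=\prod_i[a_i,a_i+l)$ in these coordinates; thus $\chi_Q$ belongs to the domain of $L$. We denote its center by $z_Q=(x_Q,s_Q)$ and its diameter by $\delta_Q$. Notions defined for pairs $(z,r)$ are applied to $Q$ through the pair $(z_Q,\delta_Q)$.

For the covering theorems, the coarea formula and the Dunford--Pettis theorem we refer to \cite{AFP}.

\section{Preliminary results}\label{s:prelim}

In this section and the next, $V$ is a $\tau$-continuous valuation on $\Lip(\R^d)$, and $\Lambda\ge1$. For a $\Lambda$-Lipschitz $f$ and a bounded open set $U$, define
$$
\omega_\Lambda(f,U)=\sup\{V(g)-V(\tilde g):\ g,\tilde g \text{ are $\Lambda$-Lipschitz},\ g=\tilde g=f\text{ outside }U\}.
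$$
Regarding $s$ as a constant function, we also set
$$
N_\Lambda(z,r)=\omega_\Lambda(s,\Delta(x,\Lambda r)).
$$
The quantity $\omega_\Lambda(f,U)$ increases with $\Lambda$ and $U$. It is superadditive on disjoint sets $U$. Indeed, if $g_1$ and $g_2$ differ from $f$ on disjoint sets, then $V(g_1+g_2-f)+V(f)=V(g_1)+V(g_2)$ by \eqref{e:pairs}.

If the $f_j$ are $\Lambda$-Lipschitz, then
\begin{equation}\label{e:ac}
f_j\xrightarrow{\tau}f\ \text{ and }\ |U_j|\to0\quad\Longrightarrow\quad\omega_\Lambda(f_j,U_j)\to0,
\end{equation}
because any $\Lambda$-Lipschitz functions which agree with $f_j$ outside $U_j$ also $\tau$-converge to $f$.

\begin{lemma}\label{l:glue}
Let $f,g_1,\dots,g_l$ be $\Lambda$-Lipschitz, let the balls $\Delta(x_i,2r_i)$ be disjoint, and suppose that $|g_i(x_i)-f(x_i)|\le \alpha\Lambda r_i$. Then there is a $(5+\alpha)\Lambda$-Lipschitz function equal to $g_i$ on $\Delta(x_i,r_i)$ for each $i$, and to $f$ outside $\bigcup_i\Delta(x_i,2r_i)$.
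\end{lemma}

\begin{proof}
Take $f+\sum_i\varphi_i(g_i-f)$ with $\varphi_i(x)=1\wedge(2-|x-x_i|/r_i)_+$, and note that $|g_i-f|\le(4+\alpha)\Lambda r_i$ on $\Delta(x_i,2r_i)$.
\end{proof}

\begin{lemma}\label{l:base}
If $f$ is $\Lambda$-Lipschitz and $(z,r)$ is $\Lambda$-close to $f$, then
$$
N_\Lambda(z,r)\le\omega_{7\Lambda}(f,\Delta(x,2\Lambda r))\qquad\text{and}\qquad \omega_\Lambda(f,\Delta(x,\Lambda r))\le N_{7\Lambda}(z,r).
$$
\end{lemma}

\begin{proof}
Let $f_1,f_2$ be the functions $f$ and $s$, in either order. By \eqref{e:vertical} and Lemma \ref{l:glue} there is a $7\Lambda$-Lipschitz $F$ equal to $f_1$ on $\Delta(x,\Lambda r)$ and to $f_2$ outside $\Delta(x,2\Lambda r)$. If $g,\tilde g$ compete in the definition of $\omega_\Lambda(f_1,\Delta(x,\Lambda r))$, then $F+g-f_1$ and $F+\tilde g-f_1$ compete in that of $\omega_{7\Lambda}(f_2,\Delta(x,2\Lambda r))$. By \eqref{e:pairs} they give the same difference.
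\end{proof}

A finite family of pairs $(z_i,r_i)$ is \emph{$\theta$-regular} if the balls $B(z_i,r_i/(2\sqrt{d+1}))$ are disjoint and there is a $\theta$-Lipschitz function $\sigma$ on $\R^{d+1}$ with $r_i\le\sigma(z_i)\le3r_i$ for all $i$. For example, finitely many disjoint cubes of the same size form a $0$-regular family.

\begin{lemma}\label{l:color}
Let $f$ be $\Lambda$-Lipschitz and $\theta\le1/(16\Lambda^2)$. Let $(z_i,r_i)$ be a $\theta$-regular family of pairs which are $\Lambda$-close to $f$. Then the balls $\Delta(x_i,\Lambda r_i)$ can be divided into at most $C=C(d,\Lambda)$ classes of pairwise disjoint balls. Consequently, for $\Lambda'\ge\Lip(f)$ and open sets $U_i\subset U\cap\Delta(x_i,\Lambda r_i)$,
$$
\sum_i\omega_{\Lambda'}(f,U_i)\le C\,\omega_{\Lambda'}(f,U).
$$
\end{lemma}

\begin{proof}
Suppose that the balls with indices $i$ and $j$ meet, and that $r_j\le r_i$. By \eqref{e:vertical}, $|z_i-z_j|\le8\Lambda^2r_i$, so $3r_j\ge\sigma(z_j)\ge r_i/2$. Comparing volumes, for each $i$ there are fewer than $C$ such indices $j$. We can therefore assign the balls to $C$ classes greedily, in order of decreasing radius. The last statement follows by superadditivity.
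\end{proof}

\begin{lemma}\label{l:cube}
Let $\Lambda\ge2\sqrt d$. For every cube $Q$ and every $\Lambda$-Lipschitz $g$, both $|L(\chi_Q\chi_{E_g})|$ and $|L(\chi_Q)|$ are at most $2^{d+1}N_\Lambda(Q)$. Moreover, $N_\Lambda(z,r)$ is always finite.
\end{lemma}

\begin{proof}
The function $\chi_Q\chi_{E_g}$ is a signed sum of $2^{d+1}$ functions $\chi_{E_u}$ with $u$ $\Lambda$-Lipschitz. Let $f^\pm(x)=s_Q\pm(2\delta_Q-|x-x_Q|)_+$. Multiplication by $\chi_{E_{f^+}}-\chi_{E_{f^-}}$ does not change $\chi_Q\chi_{E_g}$, and
$$
L\big(\chi_{E_u}(\chi_{E_{f^+}}-\chi_{E_{f^-}})\big)=V((u\vee f^-)\wedge f^+)-V(f^-).
$$
The right side is at most $N_\Lambda(Q)$ in absolute value. This proves the first bound, and a large constant $g$ gives the second.

By \eqref{e:ac}, $N_\Lambda(Q)\le1$ for all sufficiently small cubes in a given bounded set. If $g$ competes in the definition of $N_\Lambda(z,r)$, then $\chi_{E_g}-\chi_{E_s}$ is supported in a bounded set independent of $g$. Covering this set by finitely many small disjoint cubes, we obtain a bound for $|V(g)-V(s)|$ independent of $g$.
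\end{proof}

\section{Construction of the control weights}\label{s:weights}

Fix $R\ge4\sqrt d$, a cube $Q_0$ and an integer $m\ge1$. Tile $\R^{d+1}$ by the lattice of translates of $Q_0$. The cubes obtained from these by at most $m$ successive bisections are called \emph{dyadic}. The smallest ones, of diameter $h=2^{-m}\delta_{Q_0}$, are called \emph{cells}. No constant in this section depends on $m$.

An \emph{edge} $e$ is a pair of cells $q,q'$ with a common facet, taken in a fixed order. We identify $e$ with the center $z_e=(x_e,s_e)$ of that facet. For a Lipschitz function $g$, let
$$
\Gamma(g)=\{e:\dist(z_e,\gr g)\le h\}.
$$
A \emph{weight} is a finitely supported nonnegative function $k$ on the edges, which we also regard as a measure.

The letter $w$ denotes an arbitrary function on $\R^{d+1}$ which is constant on cells. We write $\nabla w(e)=w(q')-w(q)$. For a dyadic cube $Q$, we let $w_Q$ be the mean of $w$ on $Q$ and set
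$$
L_Q(w)=L\big((w-w_Q)\chi_Q\big).
$$

Our first step produces a weight which controls $L_Q$ and has bounded mass along every graph.

\begin{lemma}\label{l:dual}
For $\Lambda\ge R$ there is $C_0=C_0(d,\Lambda)\geq 1$ with the following property. Every dyadic cube $Q$ admits a weight $k$, supported in $B(z_Q,8\Lambda\delta_Q)$, such that
$$
|L_Q(w)|\le\sum_ek(e)|\nabla w(e)|\qquad\text{and}\qquad k(\Gamma(g))\le C_0N_{100\Lambda}(Q)
$$
for every $w$ and every $\Lambda$-Lipschitz $g$.
\end{lemma}

\begin{proof}
In this proof constants depend on $d$ and $\Lambda$. Let $\mathcal E$ be the finite set of edges in $B(z_Q,8\Lambda\delta_Q)$. On $\R^{\mathcal E}$ consider the norm
$$
\|\xi\|=\min\Big\{\sum_it_i:\ |\xi|\le\sum_it_i\chi_{\Gamma(g_i)}\text{ on }\mathcal E,\ t_i\ge0,\ \Lip(g_i)\le\Lambda\Big\}.
$$
It suffices to show that
\begin{equation}\label{e:dual}
|L_Q(w)|\le C_0N_{100\Lambda}(Q)\,\|\nabla w\|.
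\end{equation}
Indeed, the Hahn--Banach theorem then gives $b\in\R^{\mathcal E}$, of dual norm at most $C_0N_{100\Lambda}(Q)$, with $L_Q(w)=\sum_e b(e)\nabla w(e)$, and we take $k=|b|$. So assume that $|\nabla w|\le\sum_it_i\chi_{\Gamma(g_i)}$ on $\mathcal E$, with $\sum_i t_i=1$.

Order the cells by writing $q\preceq q'$ if $s_{q'}-s_q\ge2\Lambda|x_{q'}-x_q|$. The cell $q^*$ containing $z_Q+(0,6\Lambda\delta_Q)$ is an upper bound for the cells of $Q$. Take distinct cells $q\preceq q'$, with $q\subset Q$ and with $q'\subset Q$ or $q'=q^*$. Join them by a chain of distinct cells whose closures meet the segment $[z_q,z_{q'}]$, consecutive cells having a common facet. The edges of this chain are within $h$ of the segment, and belong to $\mathcal E$.

The segment has length at least $h/\sqrt{d+1}$, and along it the function $\psi_i(z)=s-g_i(x)$ increases at a rate of at least $1/3$. An edge of the chain in $\Gamma(g_i)$ is within $h$ of a point of the segment where $|\psi_i|\le4\Lambda h$. So there are at most $C$ such edges. If there is at least one, then
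$$
u_i=\Big(\frac{\psi_i}{8\Lambda h}\wedge1\Big)\vee(-1)
$$
increases along the segment by at least $1/C$. Hence, for a suitable constant $C_1$, the function $u(q)=C_1\sum_it_iu_i(z_q)$ satisfies
$$
|w(q')-w(q)|\le u(q')-u(q).
$$
Thus $u$ and $u+w$ are nondecreasing on the cells of $Q$. We have $|u|\le C_1$, and taking $q'=q^*$ shows that the oscillation of $w$ on $Q$ is at most $4C_1$.

Decompose $u$ and $u+w$ into their sublevel sets. Then \eqref{e:dual} reduces to the bound $|L(\chi_D)|\le CN_{100\Lambda}(Q)$, where $D$ is a nonempty union of cells of $Q$ which is closed downwards for $\preceq$ within $Q$. Let
$$
g(x)=\max_{q\subset D}\,(s_q-2\Lambda|x-x_q|).
$$
A cell $q\subset Q$ lies in $D$ if and only if $s_q\le g(x_q)$. Therefore $\chi_D=\chi_Q\chi_{E_g}$ outside the family $\mathcal G$ of cells of $Q$ whose closures meet $\gr g$. By Lemma \ref{l:cube},
$$
|L(\chi_D)|\le CN_{2\Lambda}(Q)+C\sum_{q\in\mathcal G}N_{2\Lambda}(q).
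$$
If $\mathcal G$ is not empty, Lemmas \ref{l:base} and \ref{l:color} bound the last sum by
$$
\sum_{q\in\mathcal G}\omega_{14\Lambda}(g,\Delta(x_q,4\Lambda h))\le C\omega_{14\Lambda}(g,\Delta(x_Q,5\Lambda\delta_Q))\le CN_{98\Lambda}(Q).
$$
This completes the proof.
\end{proof}

The mass of this weight along a graph may concentrate on small sets. We will average the weight wherever it is much larger than the local oscillation of $V$, and treat the error again by Lemma \ref{l:dual}. Set
\begin{gather*}
\Lambda_1=14R,\qquad\Lambda_2=9\Lambda_1,\qquad\Lambda_3=100\Lambda_2,\qquad\Lambda_4=49\Lambda_3,\qquad\Lambda_5=9\Lambda_4,\\
\theta=\frac1{16\Lambda_5^2},\qquad a(Q)=C_0(d,\Lambda_2)\,N_{\Lambda_3}(Q),\qquad\Delta_Q=\Delta(x_Q,\Lambda_5\delta_Q).
\end{gather*}
From now on $C$ depends only on $d$ and $R$. Let $\pi_x=\chi_{\Delta(x,h)}/|\Delta(x,h)|$. The \emph{trace} of a weight $c$ on a Lipschitz function $f$ is
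$$
c^f=\sum_{e\in\Gamma(f)}c(e)\,\pi_{x_e}\in L^1(\R^d).
$$

\begin{lemma}\label{l:stop}
Let $Q$ be a dyadic cube which is not a cell. There are a weight $c_Q$, supported in $B(z_Q,(\Lambda_3-1)\delta_Q)$, and a $\theta$-regular family $\ch(Q)$ of disjoint dyadic cubes properly contained in $Q$, none of them a cell, such that the following hold for every $w$, every $R$-Lipschitz $f$, every measurable $A\subset\R^d$ and every $t>0$.
\begin{enumerate}
\item[(a)] $\big|L_Q(w)-\sum_{P\in\ch(Q)}L_P(w)\big|\le\sum_ec_Q(e)|\nabla w(e)|$.
\item[(b)] The sum of $a(P)$ over the cubes $P\in\ch(Q)$ which are $\Lambda_3$-close to $f$ is at most $a(Q)/2$.
\item[(c)] $\int c_Q^f\le Ca(Q)$.
\item[(d)] $\int_Ac_Q^f\le Ct\,a(Q)+C\omega_{\Lambda_5}(f,A^t\cap\Delta_Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k$ be given by Lemma \ref{l:dual} with $\Lambda=\Lambda_2$. For $B\subset\R^{d+1}$ put
$$
k^*(B)=\max\{k(\Gamma(g)\cap B):\Lip(g)\le\Lambda_1\}\le a(Q).
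$$
Let $0<\eta\le1/C_0$ be a constant, to be chosen in the proof of (b). We call a ball $B(z,r)$ \emph{wasteful} if $r\ge h$ and
$$
N_{\Lambda_4}(z,r)<\eta\,k^*(B(z,r)).
$$
Wasteful balls have radius less than $\delta_Q$. Indeed, if $r\ge\delta_Q$ and $k^*(B(z,r))>0$, then $|z-z_Q|\le\Lambda_3r$, and Lemma \ref{l:base} gives
$$
\eta\, a(Q)\le N_{\Lambda_3}(Q)\le\omega_{2\Lambda_3}(s_Q,\Delta(x,2\Lambda_3r))\le N_{\Lambda_4}(z,r).
$$

Let $\kappa(y)$ be the supremum of $(r-|y-z|)_+$ over all wasteful balls $B(z,r)$, or $0$ if there are none. Put $\sigma=h\vee\theta\kappa$. This function is $\theta$-Lipschitz, and $\sigma\le\delta_Q/2$. Let $\mathcal P$ be the partition of $\R^{d+1}$ into the maximal dyadic cubes $P$ with $\delta_P\le\inf_P\sigma$. By maximality,
\begin{equation}\label{e:whitney}
\delta_P\le\sigma\le3\delta_P\quad\text{on }\overline P.
\end{equation}
So finite subfamilies of $\mathcal P$ are $\theta$-regular, and the sizes of adjacent cubes differ by a factor of at most $2$. Each $P\in\mathcal P$ is properly contained in $Q$ or disjoint from it. Let $\ch(Q)$ consist of those which lie in $Q$ and are not cells.

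\smallskip
\emph{Proof of (a).} Let $\bar w$ be equal to $w_P$ on each $P\in\mathcal P$. Since $L_P=0$ for a cell $P$, the left side of (a) is $|L_Q(\bar w)|\le\sum_ek(e)|\nabla\bar w(e)|$. If $P,P'\in\mathcal P$ are joined by an edge, then
$$
|w_P-w_{P'}|\le C\Big(\frac h{\delta_P}\Big)^d\sum_{|z_e-z_P|\le3\delta_P}|\nabla w(e)|.
$$
For cubes of equal size this follows by summing along the rows of cells which cross their common facet. For unequal sizes, first bisect the larger cube. Let $\partial P$ be the set of edges with exactly one cell in $P$. Then (a) holds with
$$
c_Q(e)=C\sum_{P\in\mathcal P,\ |z_e-z_P|\le3\delta_P}k(\partial P)\Big(\frac h{\delta_P}\Big)^d,
$$
and this weight has the required support.

\smallskip
\emph{Proof of (b).} Let $P\in\ch(Q)$ be $\Lambda_3$-close to $f$. Since $\delta_P>h$, \eqref{e:whitney} gives $\theta\kappa(z_P)\ge\delta_P$. Choose a wasteful ball $B(z,r)$ with $r-|z-z_P|\ge\delta_P/(2\theta)$. Then $(z,r)$ is $2$-close to $f$, and $\Delta(x_P,2\Lambda_3\delta_P)\subset\Delta(x,2r)$.

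By Vitali's lemma we can select balls $B_i=B(z_i,r_i)$ among the chosen ones so that the $\Delta(x_i,4r_i)$ are disjoint and each $\Delta(x_P,2\Lambda_3\delta_P)$ lies in some $\Delta(x_i,12r_i)$. By Lemmas \ref{l:base} and \ref{l:color}, the sum in (b) is at most
$$
C\sum_i\omega_{7\Lambda_3}(f,\Delta(x_i,12r_i))\le C\sum_iN_{\Lambda_4}(z_i,r_i)\le C\eta\sum_ik^*(B_i).
$$
Let $g_i$ attain $k^*(B_i)>0$. Then $(z_i,r_i)$ is $2$-close to both $g_i$ and $f$. By \eqref{e:vertical} and Lemma \ref{l:glue} there is a $\Lambda_2$-Lipschitz $g$ which equals $g_i$ on $\Delta(x_i,2r_i)$ for every $i$. As $r_i\ge h$, we have $\Gamma(g_i)\cap B_i\subset\Gamma(g)$, and so
$$
\sum_ik^*(B_i)\le k(\Gamma(g))\le a(Q).
$$
The constant $C$ above does not depend on $\eta$. We now fix $\eta=\eta(d,R)$ with $C\eta\le1/2$.

\smallskip
\emph{Proof of (c).} Let $\mathcal P_f$ be the finite family of cubes $P\in\mathcal P$ which are $4$-close to $f$ and satisfy $k(\partial P)>0$. The balls $\Delta(x_e,h)$, $e\in\Gamma(f)$, have bounded overlap. Hence
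\begin{equation}\label{e:trace}
c_Q^f\le C\sum_{P\in\mathcal P_f}k(\partial P)\,\delta_P^{-d}\,\chi_{\Delta(x_P,4\delta_P)}.
\end{equation}
We claim that, for every $B\subset\R^{d+1}$,
\begin{equation}\label{e:faces}
\sum_{P\in\mathcal P_f,\ \overline P\subset B}k(\partial P)\le Ck^*(B).
\end{equation}
By Lemma \ref{l:color} it is enough to consider a subfamily for which the balls $\Delta(x_P,2\delta_P)$ are disjoint. Choose one facet of each of its cubes. The facet of $P$ lies on the graph of an affine function of slope $\sqrt d$, whose value at $x_P$ is within $9R\delta_P$ of $f(x_P)$. By Lemma \ref{l:glue}, all the chosen facets lie on a single $\Lambda_1$-Lipschitz graph. Doing this $2(d+1)$ times proves \eqref{e:faces}. With $B=\R^{d+1}$ we obtain (c).

\smallskip
\emph{Proof of (d).} Let $\mathcal F$ consist of the cubes $P\in\mathcal P_f$ with $\Delta(x_P,8\theta^{-2}\delta_P)\subset A^t$. The other cubes satisfy $|A\cap\Delta(x_P,4\delta_P)|\le Ct\delta_P^d$. By \eqref{e:trace} and \eqref{e:faces},
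$$
\int_Ac_Q^f\le Ct\,a(Q)+C\sum_{P\in\mathcal F}k(\partial P).
$$
We may assume that $\mathcal F$ is not empty. For $P\in\mathcal F$ let $r_P=\kappa(z_P)+\delta_P$, so that $r_P\le2\delta_Q$ and $r_P\le4\delta_P/\theta$. Consider the $\theta$-Lipschitz function
$$
r(y)=\max_{P\in\mathcal F}\,(r_P-\theta|y-z_P|).
$$
Among the centers of the cubes of $\mathcal F$, choose a point $z_1$ at which $r$ is largest, and discard the centers in $B(z_1,r(z_1))$. Repeat this until no center is left. With $r_i=r(z_i)$, the family $(z_i,r_i)$ is $\theta$-regular and its members are $4$-close to $f$. The closure of each $P\in\mathcal F$ lies in some $B(z_i,2r_i)$.

Since $2r_i>\kappa(z_i)$, the ball $B(z_i,2r_i)$ is not wasteful, although $2r_i\geq h$. By \eqref{e:faces} and Lemma \ref{l:base},
$$
\sum_{P\in\mathcal F}k(\partial P)\le\frac C\eta\sum_iN_{\Lambda_4}(z_i,2r_i)\le \frac C\eta\sum_i\omega_{\Lambda_5}(f,\Delta(x_i,4\Lambda_4r_i)).
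$$
The balls $\Delta(x_i,4\Lambda_4r_i)$ lie in $\Delta_Q$, because $r_i\le2\delta_Q$ and $|z_i-z_Q|\le(8\Lambda_2+1)\delta_Q$. They also lie in $A^t$. Indeed, $0<r_i=r_P-\theta|z_i-z_P|$ for some $P\in\mathcal F$, and so
$$
\Delta(x_i,4\Lambda_4r_i)\subset\Delta(x_P,2r_P/\theta)\subset\Delta(x_P,8\theta^{-2}\delta_P).
$$
Now Lemma \ref{l:color} gives (d).
\end{proof}

\begin{prop}\label{p:flux}
There is a function $b_m$ on the edges, supported in $B(z_{Q_0},\Lambda_3\delta_{Q_0})$, such that $L_{Q_0}(w)=\sum_eb_m(e)\nabla w(e)$ for all $w$, and
$$
\int_A|b_m|^f\le C(2^{-J}+t)\,a(Q_0)+C^{J+1}\omega_{\Lambda_5}(f,A^t\cap\Delta_{Q_0})
$$
for every $R$-Lipschitz $f$, every measurable $A$, every $t>0$ and every $J\in\mathbb N$.
\end{prop}

\begin{proof}
Let $\mathcal T_0=\{Q_0\}$ and $\mathcal T_{j+1}=\bigcup_{Q\in\mathcal T_j}\ch(Q)$. These families are empty for $j\ge m$. Let $c$ be the sum of the weights $c_Q$ over all their cubes. By Lemma \ref{l:stop}(a), $|L_{Q_0}(w)|\le\sum_ec(e)|\nabla w(e)|$. The Hahn--Banach theorem gives $b_m$ representing $L_{Q_0}$, with $|b_m|\le c$.

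Let $\mathcal T_j(f)$ consist of the cubes of $\mathcal T_j$ which are $\Lambda_3$-close to $f$. Only these can have $c_Q^f\ne0$. If $P\in\ch(Q)$, then $\Delta_P\subset\Delta_Q$, and $Q$ is $\Lambda_3$-close to $f$ whenever $P$ is. By induction, Lemma \ref{l:stop}(b) and Lemma \ref{l:color} give
$$
\sum_{Q\in\mathcal T_j(f)}a(Q)\le2^{-j}a(Q_0),\qquad\sum_{Q\in\mathcal T_j(f)}\omega_{\Lambda_5}(f,A^t\cap\Delta_Q)\le C^j\omega_{\Lambda_5}(f,A^t\cap\Delta_{Q_0}).
$$
To finish, use Lemma \ref{l:stop}(d) for $j\le J$ and Lemma \ref{l:stop}(c) for $j>J$.
\end{proof}

\section{Proof of the main result}\label{s:main}

We keep the notation of Section \ref{s:weights}, and define
$$
W(f)=L(\chi_{Q_0}\chi_{E_f}).
$$
This is a finite signed sum of terms $V(f\wedge u)$ with $u$ fixed, so it is $\tau$-continuous.

\begin{prop}\label{p:operator}
There is a map $T$ from the $R$-Lipschitz functions into $L^1(\Delta_{Q_0})\subset L^1(\R^d)$ such that
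\begin{enumerate}
\item[(i)] $\int Tf=W(f)$;
\item[(ii)] $Tf=Tg$ almost everywhere on every open set on which $f=g$;
\item[(iii)] $\int_{A_j}|Tf_j|\to0$ whenever $f_j\xrightarrow{\tau}f$ and $|A_j|\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
For each $m$, let $w_f$ be $1$ on the cells with center in $E_f$, and $0$ on the others. Define
\begin{align*}
T_mf={}&\sum_eb_m(e)\nabla w_f(e)\,\pi_{x_e}+\sum_{q\subset Q_0}L\big(\chi_q(\chi_{E_f}-w_f)\big)\,\pi_{x_q}\\
&+2^{-m(d+1)}L(\chi_{Q_0})\sum_{q\subset Q_0}w_f(q)\,\pi_{x_q},
\end{align*}
where $q$ runs over cells. This function is supported in $\Delta_{Q_0}$, and its integral is $W(f)$. Its value at $x$ depends only on the restriction of $f$ to $\Delta(x,2h)$. We claim that
\begin{equation}\label{e:ui}
f_j\xrightarrow{\tau}f\ \text{ and }\ |A_j|\to0\quad\Longrightarrow\quad\sup_m\int_{A_j}|T_mf_j|\to0.
\end{equation}

The first term of $T_mf$ is dominated by $|b_m|^f$, because $\nabla w_f$ vanishes outside $\Gamma(f)$. For this term, apply Proposition \ref{p:flux} and \eqref{e:ac}, letting first $j\to\infty$ and then $t\to0$ and $J\to\infty$.

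In the second term only the cells whose closures meet $\gr f$ contribute. By Lemmas \ref{l:cube} and \ref{l:base}, their coefficients are at most $C\omega_{7R}(f,\Delta(x_q,2Rh))$ in absolute value. By Lemmas \ref{l:color} and \ref{l:base}, these bounds add up to at most $Ca(Q_0)$. If $\Delta(x_q,2Rh)\not\subset A^t$, then $\int_A\pi_{x_q}\le Ct$. So the absolute value of the second term has integral at most
$$
Ct\,a(Q_0)+C\omega_{7R}(f,A^t\cap\Delta_{Q_0})
$$
over $A$, and \eqref{e:ac} applies again.

The third term is bounded uniformly in $m$ and $f$, since a point lies in at most $C2^m$ of the balls $\Delta(x_q,h)$, $q\subset Q_0$. This proves \eqref{e:ui}.

In particular, for each $f$ the sequence $(T_mf)_m$ is uniformly integrable, and hence relatively weakly compact in $L^1(\Delta_{Q_0})$. Fix a free ultrafilter on $\mathbb N$, and let $Tf$ be the weak limit of $T_mf$ along it. Properties (i) and (ii) pass to the limit, and (iii) follows from \eqref{e:ui}.
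\end{proof}

\begin{prop}\label{p:kernel}
On the $(R-1)$-Lipschitz functions, $T$ takes $\tau$-convergence to weak convergence. Moreover, there is a Borel function $K$ such that $Tf=K(\cdot,f,\nabla f)$ almost everywhere for each of these functions.
\end{prop}

\begin{proof}
Let $f_j\xrightarrow{\tau}f$ be $(R-1)$-Lipschitz. By (iii), the sequence $(Tf_j)$ is uniformly integrable. So it suffices to show that $\int_\Delta Tf_j\to\int_\Delta Tf$ for every ball $\Delta$. Let
$$
g_j=f+\big(1-\dist(\cdot,\Delta)/\epsilon_j\big)_+(f_j-f).
$$
If $\epsilon_j\to0$ slowly enough, then $g_j$ is eventually $R$-Lipschitz and $g_j\xrightarrow{\tau}f$. By (i)--(iii),
$$
\int_\Delta(Tf_j-Tf)=W(g_j)-W(f)+o(1)\to0.
$$

Next, for $|p|\le R-1$ let $\ell_{x,s,p}(y)=s+\langle p,y-x\rangle$, and define
$$
K(x,s,p)=\lim_{j\to\infty}\frac1{|\Delta(x,1/j)|}\int_{\Delta(x,1/j)}T\ell_{x,s,p}
$$
when the limit exists in $\R$. In all other cases put $K=0$. The averages are continuous in $(x,s,p)$ by the first part and (iii), so $K$ is Borel.

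Let $f$ be $(R-1)$-Lipschitz and write $\ell_x=\ell_{x,f(x),\nabla f(x)}$. By Lebesgue's differentiation theorem, it remains to show that the mean of $T\ell_x-Tf$ on $\Delta(x,1/j)$ tends to $0$ for almost every $x$. Suppose not. Then, up to a change of sign, there are $\gamma>0$ and a bounded set $A$ of positive measure on which this mean exceeds $\gamma$ for infinitely many $j$. We may assume that the points of $A$ are points of differentiability of $f$ and Lebesgue points of $\nabla f$.

Let $0<\epsilon<1$. Vitali's covering theorem gives finitely many disjoint balls $\Delta_i'=\Delta(x_i,(1+\epsilon)r_i)$, with $x_i\in A$, $r_i\le1$ and total measure at least $|A|/2$, such that:
\begin{itemize}
\item the mean of $T\ell_{x_i}-Tf$ on $\Delta_i=\Delta(x_i,r_i)$ exceeds $\gamma$;
\item $|f-\ell_{x_i}|\le\epsilon^2r_i$ on $\Delta'_i$;
\item the mean of $|\nabla f-\nabla f(x_i)|$ on $\Delta_i'$ is at most $\epsilon$.
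\end{itemize}
The function
$$
f_\epsilon=f+\sum_i\big(1-\dist(\cdot,\Delta_i)/(\epsilon r_i)\big)_+(\ell_{x_i}-f)
$$
is $R$-Lipschitz, and $f_\epsilon\xrightarrow{\tau}f$ as $\epsilon\to0$. The annuli $\Delta_i'\setminus\Delta_i$ have total measure $O(\epsilon)$. Thus (i)--(iii) give
$$
\liminf_{\epsilon\to0}\,(W(f_\epsilon)-W(f))\ge\gamma|A|/2,
$$
which contradicts the continuity of $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $V$ be a $\tau$-continuous valuation on $\Lip(M)$ and let $R_0>0$. We construct $K_{R_0}$. Take a smooth partition of unity $\varphi_1,\dots,\varphi_l$, each function being compactly supported in a chart identified with $\R^d$. Put $\psi_0=0$, $\psi_i=\varphi_1+\dots+\varphi_i$ and
$$
V_i(f)=V(\psi_if)-V(\psi_{i-1}f).
$$
Multiplication by a nonnegative function preserves the lattice operations. So the $V_i$ are $\tau$-continuous valuations, with $V_i(0)=0$ and $V=V(0)+\sum_iV_i$. By \eqref{e:pairs}, $V_i(f)$ depends only on the restriction of $f$ to $\supp\varphi_i$.

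Fix $i$, and let $\zeta\in C_c^\infty(\R^d)$ equal $1$ on $\supp\varphi_i$. Apply the preceding results to the valuation $g\mapsto V_i(\zeta g)$ on $\Lip(\R^d)$. Choose $R$ and $Q_0$ so large that, for all $f\in\Lip_{R_0}(M)$, the function $\zeta f$ is $(R-1)$-Lipschitz and $\chi_{E_{\zeta f}}-\chi_{E_0}$ vanishes outside $Q_0$. Then
$$
V_i(f)=W(\zeta f)-W(0)=\int_{\R^d}\big[K(x,\zeta f,\zeta\nabla f+f\nabla\zeta)-K(x,0,0)\big]\,dx.
$$
The integrand vanishes outside $\supp\zeta$, and by Proposition \ref{p:kernel} it depends weakly continuously on $f$. Dividing it by the density of the Riemannian volume gives a kernel on $M$ for $V_i$. Adding these kernels and the constant $V(0)/\mathrm{vol}(M)$, we obtain $K_{R_0}$.
\end{proof}

\section{Proof of Theorem \ref{t:rotation}}\label{s:rotation}

The sufficiency in Theorem \ref{t:rotation} follows from the next lemma and dominated convergence.

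\begin{lemma}\label{l:measure}
If $K$ is admissible and $f_j\to f$ in $W^{1,1}(S^{n-1})$, then $K(f_j,|\nabla f_j|)\to K(f,|\nabla f|)$ in measure.
\end{lemma}

\begin{proof}
We may assume that $f_j$ and $\nabla f_j$ converge almost everywhere. On $\{\nabla f=0\}$ the conclusion follows from the continuity of $K$ at the points $(s,0)$. It remains to consider the sets $\Omega=\{|f|<S,\ 1/S<|\nabla f|<S\}$, for $S>1$.

Let $P_j(t)$ and $P(t)$ be the perimeters of $\{f_j>t\}$ and $\{f>t\}$, normalized in accordance with $\mu$. By lower semicontinuity, $\liminf_j P_j\ge P$ almost everywhere. By the coarea formula, $\int P_j\to\int P$. Hence $P_j\to P$ in $L^1(\R)$.

By the Scorza-Dragoni theorem \cite{FL} there are compact sets $F\subset[-S,S]$, with $O=[-S,S]\setminus F$ of arbitrarily small measure, such that $K$ is continuous on $F\times[0,S]$. The coarea formula gives
$$
\mu\{f_j\in O,\ |\nabla f_j|>1/S\}\le S\int_OP_j,
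$$
and the same for $f$. These bounds are small, uniformly in $j$, when $|O|$ is small. At the remaining points of $\Omega$, apart from a set whose measure tends to $0$, both $(f_j,|\nabla f_j|)$ and $(f,|\nabla f|)$ lie in $F\times[0,S]$. There $K$ is uniformly continuous, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rotation}]
Let $V$ be a rotation invariant $\tau$-continuous valuation, and let $G$ be the group of rotations. For $R\in\mathbb N$, let $K_R$ be given by Theorem \ref{t:main}, normalized for the measure $\mu$.

We first average the kernel. For $f\in\Lip_R(S^{n-1})$ the map $\phi\mapsto f\circ\phi$ is $\tau$-continuous on the compact group $G$. Hence the integrands associated with the functions $f\circ\phi$ are bounded in $L^1$. By invariance and Fubini's theorem,
$$
V(f)=\int_{S^{n-1}}\int_GK_R(\phi^{-1}x,f(x),\phi^{-1}\nabla f(x))\,d\phi\,d\mu(x).
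$$
Since $G$ is transitive on the unit tangent bundle, the inner integral is a Borel function of $(f(x),|\nabla f(x)|)$; we set it equal to $0$ where it does not converge absolutely. Taking $f$ constant shows that, for $|s|\le R$, its value at $(s,0)$ is $K_0(s):=V(s)$. This is a continuous function of $s$. Thus
$$
V_0(f):=V(f)-\int K_0(f)\,d\mu=\int H_R(f,|\nabla f|)\,d\mu\qquad\text{for }f\in\Lip_R(S^{n-1}),
$$
where $V_0$ is $\tau$-continuous, $H_R$ is Borel and $H_R(s,0)=0$.

Next we show that $H_R(s,\cdot)$ is continuous on $(0,R]$ for almost every $s\in[-R,R]$. Let $0<\gamma<R$, and let $I=[a,b]\subset[-R,R]$ have length at most $\gamma$. For a Borel function $r:I\to[\gamma,R]$ define
$$
t_r(s)=1+\int_a^s\frac{dv}{r(v)}\in[1,2].
$$
Let $u_r$ be the inverse of $t_r$, extended to $[0,\pi]$ by the constants $a$ and $b$. Fix a pole $x_0$ and put $f_r(x)=u_r(\dist(x,x_0))$, using the geodesic distance. A change of variables gives the absolutely convergent integral
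\begin{equation}\label{e:zonal}
V_0(f_r)=\int_IH_R(s,r(s))\,\lambda_r(s)\,ds,\qquad\lambda_r=c_n\,\frac{\sin^{n-2}t_r}{r}.
\end{equation}
The density $\lambda_r$ is bounded above and away from zero. If $r_j\to r$ uniformly, then $\lambda_{r_j}\to\lambda_r$ uniformly. Moreover $f_{r_j}\xrightarrow{\tau}f_r$, because $u_{r_j}\to u_r$ uniformly and $\int|u'_{r_j}|^2=\int_Ir_j\to\int|u_r'|^2$.

For $\epsilon>0$, consider the Borel set of sequences $(s,r,r_1,r_2,\dots)\in I\times[\gamma,R]^{\mathbb N}$ with
$$
|r_j-r|\le1/j\quad\text{and}\quad H_R(s,r_j)\ge H_R(s,r)+\epsilon\qquad\text{for all }j.
$$
Its projection $A\subset I$ is analytic, and hence measurable. By the Jankov--von Neumann theorem \cite[Theorem 18.1]{Ke}, the set admits a measurable selection $r(s),r_1(s),r_2(s),\dots$ over $A$. Extend these functions by $\gamma$ outside $A$, and modify them on a null set so that they are Borel. By \eqref{e:zonal},
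$$
\liminf_jV_0(f_{r_j})\ge V_0(f_r)+\epsilon\int_A\lambda_r.
$$
So $A$ is null. The same argument applies to $-H_R$. Countably many choices of $I$, $\gamma$ and $\epsilon$ now prove the asserted continuity. Taking $r$ constant in \eqref{e:zonal} also shows that $H_R(\cdot,r)$ is integrable on $[-R,R]$.

Choose a Borel null set $Z$ with the following property: for $s\notin Z$ and every integer $R>|s|$, the function $H_R(s,\cdot)$ is continuous on $(0,R]$, and $s$ is a Lebesgue point of $H_R(\cdot,r)$ for each rational $r\in(0,R]$. Let $s\notin Z$, let $r>0$ be rational, and let $f$ be a Lipschitz function equal to $s$ on a spherical cap $D\neq S^{n-1}$. Put
$$
\xi_\epsilon(x)=\dist\big(r\dist(x,S^{n-1}\setminus D),\,2\epsilon\mathbb Z\big).
$$
This function vanishes outside $D$, and $|\nabla\xi_\epsilon|=r$ almost everywhere on $D$. For $\epsilon\le r$, its distribution on $D$ is carried by $[0,\epsilon]$ and has density at most $C/\epsilon$. Therefore
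\begin{equation}\label{e:saw}
\lim_{\epsilon\to0}\big(V(f+\xi_\epsilon)-V(f)\big)=\mu(D)\,H_R(s,r)
\end{equation}
whenever $R>\max\{\|f\|_\infty,\|\nabla f\|_\infty,r\}$.

Take $f=s$ and let $D$ be a hemisphere. We see that $H_R(s,r)$ does not depend on $R>\max\{|s|,r\}$, first for rational $r$ and then for all $r>0$. Call this value $H(s,r)$, and put $H(s,r)=0$ if $s\in Z$ or $r=0$. Since $\nabla f=0$ almost everywhere on $f^{-1}(Z)$, formula \eqref{e:VK} holds for all Lipschitz $f$ with $K(s,r)=K_0(s)+H(s,r)$.

It remains to check that $H$ is admissible. A $\tau$-continuous valuation is bounded on each $\Lip_R(S^{n-1})$ \cite[Section 3]{CPTV2}, so $H$ is locally bounded by \eqref{e:saw}. Let $s_j\to s$ and $r_j\to0$, with $s_j\notin Z$ and $r_j>0$ rational. The corresponding functions $s_j+\xi_{\epsilon_j}$ $\tau$-converge to $s$ for every choice of $\epsilon_j\to0$. Hence \eqref{e:saw} gives $H(s_j,r_j)\to0$, and so $H$ is continuous at $(s,0)$.

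Finally, any admissible kernel for $V$ satisfies $K(s,0)=V(s)$. The proof of \eqref{e:saw} applies to $K(s,r)-K(s,0)$ and gives the uniqueness statement.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:sobolev}]
Under the growth conditions, Sobolev's embedding makes the integrands uniformly integrable along convergent sequences. So \eqref{e:VK} is continuous by Lemma \ref{l:measure}.

Conversely, let $V$ be a rotation invariant continuous valuation on $W^{1,p}(S^{n-1})$. Its restriction to the dense subspace $\Lip(S^{n-1})$ is $\tau$-continuous. It therefore suffices to prove the growth condition for the kernel $K=K_0+H$ constructed above.

Let $p<d$ and $p^*=dp/(d-p)$. For small $v>0$, let $f_{s,v}$ be equal to $s$ on a cap of measure $v$, equal to $0$ outside the concentric cap of measure $3v/2$, and affine in the distance to the center in between. Then $\|f_{s,v}\|_{W^{1,p}}\le C|s|v^{1/p^*}$.

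Suppose that $|H(s_j,r_j)|/(1+|s_j|^{p^*}+r_j^p)\to\infty$; we may take $r_j$ rational. Put $v_j=1/|H(s_j,r_j)|$ and $f_j=f_{s_j,v_j}$. Apply \eqref{e:saw} to $f_j$ on the inner cap, with slope $r_j$ and with $\epsilon_j$ sufficiently small. Then both $f_j$ and $f_j+\xi_{\epsilon_j}$ tend to $0$ in $W^{1,p}$, while $|V(f_j+\xi_{\epsilon_j})-V(f_j)|\to1$. This contradiction shows that $H$ has the required growth.

By the first paragraph, $f\mapsto\int K_0(f)\,d\mu$ is then $W^{1,p}$-continuous on Lipschitz functions. Suppose that $|K_0(s_j)|/(1+|s_j|^{p^*})\to\infty$. We may assume that $|K_0(s_j)|$ is the maximum of $|K_0|$ on $[-|s_j|,|s_j|]$. With $v_j=1/|K_0(s_j)|$ we get $f_{s_j,v_j}\to0$ and
$$
\Big|\int K_0(f_{s_j,v_j})\,d\mu-K_0(0)\Big|\ge\frac12-o(1),
$$
again a contradiction.

If $p>d$, only $H$ needs to be considered, and we may assume that $s_j$ converges. The argument given for $H$ then applies with the constant functions $f_j=s_j$.
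\end{proof}

\section{Proof of Theorem \ref{t:example}}\label{s:example}

We begin in dimension one. Let $\mathcal C$ be the ternary Cantor set and $\nu$ its natural probability measure. Let $\mathcal C_j$ be the set of points of $\mathcal C$ whose $j$-th ternary digit is $0$. Then $\mathcal C\setminus\mathcal C_j=\mathcal C_j+2\cdot3^{-j}$, and this set is at distance at least $3^{-j}$ from $\mathcal C_j$. Let $\beta$ be the tent function with support $[1/6,1/2]$ and peak $\beta(1/4)=1$. For $R\ge2$ and $J\in\mathbb N$ define
$$
U_{R,J}(f)=\sum_{j=1}^J\int_{\mathcal C_j}\Big[\beta\Big(\frac{3^jf(x)}R\Big)-\beta\Big(\frac{3^jf(x+2\cdot3^{-j})}R\Big)\Big]d\nu(x).
$$
This valuation is continuous for uniform convergence and vanishes on constants. It has the form $\int u(x,f(x))\,d\nu(x)$, with $u$ supported in the box $X=[-1,2]\times[0,R]$.

The $j$-th integrand is at most $24\Lip(f)/R$ in absolute value. It vanishes unless one of the two values of $f$ lies in $(R3^{-j}/6,R3^{-j}/2)$. These intervals are disjoint, so
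\begin{equation}\label{e:block}
|U_{R,J}(f)|\le24\Lip(f)/R.
\end{equation}

Let $G=R\dist(\cdot,\mathcal C)$, and let $g_j$ be the truncation of $R\dist(\cdot,\mathcal C_j)$ between the levels $R3^{-j}/4$ and $R3^{-j}/2$. Then $U_{R,J}(g_j)=1/2$ for $j\le J$. Wherever $g_j$ is strictly between its two levels, it coincides with $G$. The sets where this happens are disjoint for different $j$.

We now place many small copies of these valuations along zigzags. For $J\ge1$ and $1\le i\le4^J$, let $X_{J,i}$ be the homothetic copy of $X$ with diameter $4^{-J}/10$ and center
$$
\big(i4^{-J},\ 2^{-J}+\dist(i4^{-J},2^{-J}\mathbb Z)\big).
$$
The boxes are pairwise disjoint. The heights of the points of $X_{J,i}$ lie in $S_J=(0.8\cdot2^{-J},1.6\cdot2^{-J})$, and the intervals $S_J$ are disjoint. Let $U_{R,J,i}$ be obtained by transporting $U_{R,J}$ with the same homothety. Homotheties of graphs preserve Lipschitz constants, so \eqref{e:block} still holds. Define
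$$
V_R=\sum_{J\ge1}4^{-J}\sum_{i=1}^{4^J}U_{R,J,i}.
$$

For fixed $J$, the boxes fall into $2^{J+1}$ consecutive groups, in each of which the heights of the centers vary monotonically in steps of $4^{-J}$. Between two boxes of the same group met by its graph, $f$ crosses a subinterval of $S_J$ of length at least $4^{-J}/2$. Hence the $J$-th term of $V_R(f)$ is at most
$$
\frac{24\Lip(f)}R\Big(2^{1-J}+2\int_{[0,2]\cap\{f\in S_J\}}|f'|\Big)
$$
in absolute value. As $\epsilon\to0$, the integral of $|f'|$ over $[0,2]\cap\{|f|<\epsilon\}$ tends to $0$, uniformly along any $\tau$-convergent sequence. So the series converges uniformly along such sequences, and $V_R$ is a $\tau$-continuous valuation. It satisfies
\begin{equation}\label{e:VR}
|V_R(f)|\le48\Lip(f)\,(1+2\Lip(f))/R.
\end{equation}

Thus $V_R$ is small on functions of moderate slope when $R$ is large. The next lemma shows that its kernels are not.

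\begin{lemma}\label{l:large}
Let $K$ be a Borel function such that $V_R(f)-\int_{-1}^3K(x,f,f')\,dx$ is constant on the Lipschitz functions supported in $[-1,3]$, all these integrals being absolutely convergent. Then one of these functions is $2$-Lipschitz and satisfies $\int_{-1}^3|K(x,f,f')|\,dx\ge1/24$.
\end{lemma}

\begin{proof}
Write $\Phi(f,A)=\int_A|K(x,f,f')|\,dx$. Let $I_{J,i}$ be the base of $X_{J,i}$, and let $G_{J,i}$ be the copy of $G$ on it.

For $j\le J$, consider two functions which agree outside $I_{J,i}$, and which on $I_{J,i}$ are the copies of $g_j$ and of its upper level, respectively. Their values under $V_R$ differ by $4^{-J}/2$. Estimate this difference by means of $|K|$, and sum over $j$. We find a constant $c_{J,i}$, one of the $2J$ levels in the box, such that
\begin{equation}\label{e:dichotomy}
\tfrac12\,4^{-J}\le3\,\Phi(c_{J,i},I_{J,i})+\tfrac1J\,\Phi(G_{J,i},I_{J,i}).
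\end{equation}
Linear interpolation gives functions $F_J$ and $G_J$, supported in $[-1,3]$, which on each $I_{J,i}$ equal $c_{J,i}$ and $G_{J,i}$, respectively. The function $F_J$ is $2$-Lipschitz, $G_J$ is $R$-Lipschitz, and $0\le G_J\le2^{1-J}$.

Suppose that $\Phi(F_J,[-1,3])<1/24$ for every $J$. By \eqref{e:dichotomy}, at least half of the indices $i$ then satisfy $\Phi(G_J,I_{J,i})\ge J4^{-J}/4$. Let $\lambda_J$ be the measure which gives mass $4^{-J}$ to each of the corresponding points $i4^{-J}$. A subsequence of $(\lambda_J)$ converges weakly to a nonzero measure $\lambda$ on $[0,1]$, dominated by Lebesgue measure.

Choose infinitely many disjoint open intervals $Y_l\subset(0,1)$ with $\lambda(Y_l)>0$. On a given compact subset of $Y_l$, the function $G_J\wedge R\dist(\cdot,\R\setminus Y_l)$ agrees with $G_J$ for large $J$. For a sufficiently large $J$ in the subsequence, this function, which we call $f_l$, therefore satisfies $\Phi(f_l,Y_l)\ge1$. Then $f=\sum_lf_l$ is $R$-Lipschitz and $\Phi(f,[-1,3])=\infty$, a contradiction.
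\end{proof}

\begin{proof}[Proof of Theorem \ref{t:example}]
Take disjoint closed intervals $D_l\subset(0,1)$, $l\ge1$. Transport $V_{2^l}$ by the homothety which maps $[-1,3]\times\{0\}$ onto $D_l\times\{0\}$, and let $V$ be the sum of the resulting valuations. By \eqref{e:VR}, $V$ is a $\tau$-continuous valuation on $\Lip([0,1])$, bounded in terms of the Lipschitz constant. On functions supported in $D_l$, only the $l$-th summand contributes.

Suppose that a Borel kernel $K$ represents $V$, with absolutely convergent integrals, on all Lipschitz functions supported in $[0,1]$. After rescaling, Lemma \ref{l:large} gives $2$-Lipschitz functions $f_l$, supported in $D_l$, with $\int_{D_l}|K(x,f_l,f_l')|\ge1/24$. Then $K(x,f,f')$ is not integrable for the Lipschitz function $f=\sum_lf_l$. So there is no such $K$.

Now identify a chart of $M$ with $\R\times\R^{d-1}$, and set
$$
V^M(f)=\int_{[0,1]^{d-1}}V(f(\cdot,y))\,dy,
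$$
with no integration if $d=1$. By Fubini's theorem and dominated convergence, this is a $\tau$-continuous valuation. Let $\zeta\in C_c^\infty(\R^{d-1})$ equal $1$ on $[0,1]^{d-1}$. If $u$ is supported in $[0,1]$ and $f(x,y)=u(x)\zeta(y)$, then $V(u)=V^M(f)-V^M(0)$. A kernel for $V^M$ valid on all of $\Lip(M)$ would thus give, after integration in $y$, a kernel for $V$. This is impossible.
\end{proof}

\section{Previous work and open questions}\label{s:previous}

For continuous functions, the representation is obtained in \cite{TV1,TV2} by extending the valuation to simple Borel functions with the help of control measures. That approach has been developed for Banach lattices \cite{TV3} and for measure-valued valuations \cite{ILTV}. Valuations which depend on the gradient have no such extension, and the weights of Section \ref{s:weights} take the place of the control measures.

On $\Lip(S^{n-1})$, the earlier classification results in arbitrary dimension assume invariance under the addition of linear functions. Under this hypothesis, the rotation invariant valuations form a space of dimension three \cite{CPTV1}. Without rotation invariance, a homogeneous decomposition and dense subspaces are described in \cite{CKP}. The closest work to Theorem \ref{t:rotation} is \cite{CPTV2}. From it we have taken the splitting of $V$ into $\int K_0(f)$ and $V_0$, and the idea of reading off the kernel from piecewise linear test functions. On $W^{1,p}(\R^n)$, valuations compatible with affine maps were classified by Ludwig \cite{Lu} and Ma \cite{Ma}.

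In the calculus of variations there are representation theorems for functionals $F(f,A)$ which are assumed to be local and to be measures in the set $A$; see \cite{BDM,Al,BFM}. The blow-up argument in Proposition \ref{p:kernel} belongs to that tradition. Here only the number $V(f)$ is given, and most of the work lies in constructing $F$. The combination of subgraphs, level sets and duality in Lemma \ref{l:dual} is modelled on calibrations in codimension one \cite{Fe,ABD}, and Lemma \ref{l:stop} is a decomposition of Calder\'on--Zygmund and Whitney type. Integrands which are only measurable in the variable $s$ appear in \cite{DBD}, and Lemma \ref{l:measure} is a relative of the continuity theorem of Marcus and Mizel \cite{MM}.

We end with two questions which our methods leave open.

\begin{question}
Can the kernels in Theorem \ref{t:main} be chosen so that $\tau$-convergence is taken to norm convergence in $L^1(M)$?
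\end{question}

By Theorem \ref{t:rotation} and Lemma \ref{l:measure}, this is the case for rotation invariant valuations.

\begin{question}
Is every continuous valuation on $W^{1,p}(M)$, $1\le p<\infty$, given by a single kernel on the whole space, or does the phenomenon of Theorem \ref{t:example} persist?
\end{question}

\end{document}
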